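\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\Pr}{\mathsf{Pr}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sign}{\mathsf{sign}}
\newcommand{\svmin}{\sigma_{\min}}
\newcommand{\svmax}{\sigma_{\max}}
\newcommand{\wtheta}{\widehat{\theta}}

\title{Sharp inconsistency rates for the prediction oracle in\\ Gaussian graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

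\begin{document}
\maketitle

\begin{abstract}
We determine how rarely the Lasso, tuned by a prediction oracle, recovers the neighborhood of a node in a Gaussian graphical model. Suppose that the node has $s$ neighbors and $m\ge2$ non-neighbors, and that the condition number is at most $\kappa$. Put $\mu=s/\kappa$ and $I=\mu\log(1+m/\mu)+m\log(1+\mu/m)$. With $n$ samples of $p$ variables, recovery has probability at most $Ce^{-cI}$ whenever $s\ge\kappa$ or $n\ge\kappa+\log p$. No assumption on sparsity, signal strength or incoherence is needed. The exponent has the optimal order, and for sparse neighborhoods we obtain its sharp constant. We also compute the large-sample limit of the recovery probability for every covariance matrix. In the remaining regime, with few samples and $s<\kappa$, our exponent can be smaller by a factor as small as $s/\kappa$, and we show that this loss does occur.
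\end{abstract}

\section{Introduction}

A penalty that predicts well need not select the right variables. The cleanest way to study this gap is through the \emph{prediction oracle}: the penalty that minimizes the true prediction error, which cross-validation (CV) tries to estimate. Meinshausen and B\"uhlmann \cite{MB} showed that this oracle can fail in a graph with one edge. Lyu, Tai, Kolar and Aragam \cite[Theorem~1]{LTKA} treated general covariance matrices. For a node with $s$ neighbors, $p$ variables, $n$ samples and condition number $\kappa$, they bounded the probability of exact recovery by
\begin{equation}\label{eq:old}
O\Big(2^s\big(p^{-\Omega(1/\kappa)}+sp\,e^{-\Omega(n/(s^2\kappa^6))}\big)\Big).
\end{equation}
This bound is informative only when $s\kappa\lesssim\log p$ and $n\gtrsim s^2\kappa^6\log p$. It also grows with $s$, which leaves open whether larger neighborhoods might be recovered.

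We show that they are much harder to recover. One consequence of our main theorem is that \eqref{eq:old} can be replaced by
\begin{equation}\label{eq:new}
C\binom{p-1}{s}^{-c/\kappa}\qquad\text{for all }1\le s\le p-3,
\end{equation}
as soon as $s\ge\kappa$ or $n\ge\kappa+\log p$. In words:
\begin{quote}
\emph{In a well-conditioned model, the chance that the prediction oracle finds the true neighborhood is at most of the order of a fixed power of the chance of guessing it.}
\end{quote}

\paragraph{Contributions}
\begin{enumerate}
\item We bound the recovery probability for every sample size and every neighborhood that omits at least two variables (Theorem~\ref{thm:main}).
\item For sparse neighborhoods we find the sharp constant in the exponent, once $n\gtrsim\kappa+s\log p$ (Theorem~\ref{thm:sharp}).
\item We compute the limit as $n\to\infty$ for every covariance matrix, and its exact worst case (Theorem~\ref{thm:limit}). This gives a necessary and sufficient condition for the recovery probability to vanish uniformly (Corollary~\ref{cor:threshold}).
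\item We show that the loss in our exponent at small sample sizes is unavoidable (Theorem~\ref{thm:small}).
\end{enumerate}

\section{Gaussian graphical models and structure learning}

Let $X\sim\cN(0,\Sigma)$ in $\R^p$, with $\Sigma\succ0$. Its undirected graph joins $i$ and $j$ when $(\Sigma^{-1})_{ij}\neq0$. Equivalently, the neighbors of $j$ are the variables with nonzero coefficients in the population regression of $X_j$ on the other coordinates. In a Gaussian directed acyclic graph (DAG) with a known ordering, the parents of $j$ are found in the same way from its predecessors. In both models, therefore, structure learning reduces to support recovery in linear regressions with Gaussian design.

\section{Related work}

The closest result is \eqref{eq:old}, and we know of no later improvement of it. We keep the geometric starting point of \cite{LTKA}: the oracle lies either inside a segment of the Lasso path or at a knot where two rays meet. Our probability estimates for these two cases are different.

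For orthogonal fixed designs, Leng, Lin and Wahba \cite{LLW} bounded the recovery probability away from one. Flynn, Hurvich and Simonoff \cite{FHS} computed the probability that irrelevant predictors worsen the oracle loss, for an orthonormal design with one relevant predictor. The value $1/(2(m+1))$, which Theorem~\ref{thm:limit} gives for one neighbor and identity design covariance, already appears in their formula.

Feasible tuning rules have also been studied. In fixed dimension, Choudhury and Das \cite{CD} prove selection inconsistency of $K$-fold CV for the Lasso, and Lyu, Kolar and Aragam \cite{LKA} prove it for approximate CV with the graphical Lasso. Those selection results are qualitative. Zhu and Jiang \cite{ZJ} describe how the $K$-fold and oracle penalties differ when $p/n$ converges.

Several of our tools have precedents. Conditioning on the relevant columns to analyze the other KKT conditions is as in Wainwright \cite{W}. Zhou \cite{Z} uses the KKT conditions as a change of variables. Taylor, Loftus and Tibshirani \cite{TLT} apply the Kac--Rice formula at the first Lasso knot. The local limit of the Lasso is due to Knight and Fu \cite{KF}.

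\section{Main results}

\subsection{Neighborhood selection}

Take $X_p$ as the target. Let $\Gamma$ be the covariance matrix of the other coordinates and $\theta^*\in\R^{p-1}$ the population regression vector. Write $S$ for its support, $S^c=[p-1]\setminus S$, $s=|S|$ and $m=|S^c|$. Given a matrix $\bX$ with $n$ independent $\cN(0,\Sigma)$ rows, the Lasso and its excess prediction risk are
\[
\wtheta^\lambda=\arg\min_\theta\frac1{2n}\Big\lVert\bX_p-\sum_{j<p}\theta_j\bX_j\Big\rVert^2+\lambda\norm{\theta}_1,
\qquad
\mathcal R(\lambda)=(\wtheta^\lambda-\theta^*)^\top\Gamma(\wtheta^\lambda-\theta^*).
\]
Almost surely, $\wtheta^\lambda$ is unique for all $\lambda>0$ and has at most $n$ nonzero entries \cite{T}. An \emph{oracle penalty} is a minimizer $\lambda_*$ of $\mathcal R$ on $(0,\infty)$. We study
\[
P_n(\Sigma)=\Pr\big(\wtheta^{\lambda_*}\text{ has support $S$ for some oracle penalty }\lambda_*\big).
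\]

Let $\Gamma_S$ be the $S\times S$ block of $\Gamma$, and let $V=\Gamma_{S^c}-\Gamma_{S^cS}\Gamma_S^{-1}\Gamma_{SS^c}$ be the conditional covariance of the non-neighbors. We need only one part of the condition number $\kappa(\Sigma)$, namely
\[
\kappa_0=\svmax(\Gamma_S)/\svmin(V)\le\kappa(\Gamma)\le\kappa(\Sigma).
\]
Fix any $\kappa\ge\kappa_0$ and define
\[
\mu=\frac s\kappa,\qquad
I=\mu\log\Big(1+\frac m\mu\Big)+m\log\Big(1+\frac\mu m\Big),\qquad
\Upsilon=\min\Big\{1,\max\Big\{\mu,\frac{n}{\kappa+\log p}\Big\}\Big\}.
\]
The letters $c,C$ denote positive universal constants, which may change from line to line.

\subsection{Inconsistency of the prediction oracle}

\begin{theorem}\label{thm:main}
For every $n\ge1$ and every $\Sigma\succ0$ with $s\ge1$ and $m\ge2$,
\[
P_n(\Sigma)\le C\,\Upsilon^{-2}e^{-c\Upsilon I}.
\]
In particular, $P_n(\Sigma)\le Ce^{-cI}$ if $s\ge\kappa$ or $n\ge\kappa+\log p$.
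\end{theorem}

The function $I$ is increasing and homogeneous of degree one in $(m,\mu)$. Hence $I\ge\kappa^{-1}\log\binom{m+s}{s}$ for $\kappa\ge1$, and \eqref{eq:new} follows. For sparse neighborhoods, $c$ can be taken close to one.

\begin{theorem}\label{thm:sharp}
For every $\delta\in(0,1)$ there is $C_\delta$ such that, if $s\ge1$, $m\ge\max\{2,C_\delta\mu\}$ and $n\ge C_\delta(s+\kappa+\log p+I)$, then
\[
P_n(\Sigma)\le C_\delta\,e^{-(1-\delta)I}.
\]
\end{theorem}

We prove both theorems for the larger event that some \emph{local} minimizer of $\mathcal R$ has support $S$.

\subsection{Optimality}

Let $\zeta\sim\cN(0,1)$ and $H(u)=\Pr(|\zeta|\le u)$, so that $H(u)=0$ for $u\le0$. Put $\Psi_m(\mu)=\E\,H(\zeta/\sqrt\mu)^m$.

\begin{theorem}\label{thm:limit}
Fix $\Sigma$ with $s,m\ge1$. Let $q=\sign(\theta^*_S)$, $Q=q^\top\Gamma_S^{-1}q$ and $a=\Gamma_{S^cS}\Gamma_S^{-1}q$, and let $U\sim\cN(0,V)$ be independent of $\zeta$. Then
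\[
\lim_{n\to\infty}P_n(\Sigma)=\Pr\big(\norm{\zeta a+\sqrt Q\,U}_\infty\le\zeta\big).
\]
Moreover, for given $s,m\ge1$ and $\kappa>1$,
\[
\sup_{\kappa(\Sigma)\le\kappa}\ \lim_{n\to\infty}P_n(\Sigma)=\Psi_m(s/\kappa)\ge\frac{c\,e^{-I}}{\sqrt{1+I}}.
\]
\end{theorem}

So neither the order $I$ in Theorem~\ref{thm:main} nor the constant in Theorem~\ref{thm:sharp} can be improved. For $m\ge2$ we have
\begin{equation}\label{eq:Ibounds}
\max\big\{\min(1,\mu)\log m,\ \log(1+\mu)\big\}\le I\le1+\mu+\mu\log m .
\end{equation}
Thus $I\to\infty$ exactly when $\mu\log m\to\infty$, which gives the following threshold.

\begin{corollary}\label{cor:threshold}
Along any sequence of parameters $s\ge1$, $m\ge2$, $\kappa>1$, the supremum of $P_n(\Sigma)$ over $\kappa(\Sigma)\le\kappa$ and $n\ge\kappa+\log p$ tends to zero if and only if $(s/\kappa)\log m\to\infty$.
\end{corollary}

It is natural to conjecture that $P_n(\Sigma)\le Ce^{-cI}$ for all $n$. This is false.

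\begin{theorem}\label{thm:small}
Fix $s\ge1$, $\kappa\ge10s$ and $\nu\ge4\mu$. There are covariance matrices $\Sigma_p$ with $s$ neighbors, $\kappa_0=\kappa$ and $\kappa(\Sigma_p)\le5\kappa$ such that, for $n=\lceil\nu\log p\rceil$,
\[
P_n(\Sigma_p)\ge p^{-2\nu\mu-o(1)}\qquad\text{as }p\to\infty .
\]
\end{theorem}

For $4\mu\le\nu\le1$ the right side equals $e^{-(2+o(1))\Upsilon I}$, which matches Theorem~\ref{thm:main} up to the constant in the exponent. At $\nu=4\mu$ it is $p^{-8(s/\kappa)^2-o(1)}$.

\section{Application to graphical models}

Let $\kappa=\kappa(\Sigma)$ and $n\ge\kappa+\log p$, and tune each nodewise regression by its own oracle. Principal submatrices of $\Sigma$ have condition number at most $\kappa$, so both corollaries follow by applying Theorem~\ref{thm:main} at one node.

\begin{corollary}[Undirected graphs]
If some node has degree $s$ with $1\le s\le p-3$, then all estimated neighborhoods are correct with probability at most $C\binom{p-1}{s}^{-c/\kappa}$.
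\end{corollary}

\begin{corollary}[Directed acyclic graphs]
Regress each node of a Gaussian DAG on its predecessors in a true ordering. If some node has $s\ge1$ parents and $m\ge2$ other predecessors, then the estimated DAG is correct with probability at most $C\binom{m+s}{s}^{-c/\kappa}$.
\end{corollary}

\section{Proof overview}

Fix the signs $q$ of a candidate solution with support $S$. Such candidates lie on a line. We parametrize it by a coordinate $x$ of the estimation error, with $x<0$ corresponding to over-shrinkage. The non-neighbors stay out of the model only if a normalized penalty $\xi$ exceeds a level $\xi_0\asymp\sqrt I$. Near $x=0$, the variable $\xi$ is almost standard normal, so this has probability about $e^{-\xi_0^2/2}$. It remains to rule out local minima with substantial over-shrinkage, and to sum over $q$ without losing a factor $2^s$.

\paragraph{Case I: inside a segment.} Here the risk is stationary along the line, and we compute the exact law of the stationary point. We sum over $q$ using a density bound for sums of independent variables, which exploits the separability of the $\ell_1$ norm.

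\paragraph{Case II: at a knot.} Here a non-neighbor is about to enter. A change of variables gives the intensity of such knots at each $x$. An over-shrunk knot is a local minimum only if the entering variable reverses the direction of the risk. This is a large deviation, and its cost produces $\Upsilon$. We sum over $q$ using the fact that the sign cells remain disjoint when each is translated along its own subgradient.

\section{Conclusion}

The worst-case recovery probability of the prediction oracle is governed by the entropy $I$, with a correction $\Upsilon$ for ill-conditioned models at small sample sizes. We have not determined whether the prefactor $\Upsilon^{-2}$ is needed, or the sharp constant outside the range of Theorem~\ref{thm:sharp}. Our finite-sample bounds exclude $m=1$. Like \eqref{eq:old}, our results concern the oracle, and we claim no corresponding rate for $K$-fold CV. Both penalties tend to zero as $n\to\infty$, so a small difference between them does not by itself make their supports agree.

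\begin{thebibliography}{99}\small
\bibitem{CD} M.~Choudhury and D.~Das. Asymptotic theory of $K$-fold cross-validation in Lasso and the validity of bootstrap. arXiv:2507.12457.
\bibitem{FHS} C.~Flynn, C.~Hurvich and J.~Simonoff. On the sensitivity of the Lasso to the number of predictor variables. \emph{Statist. Sci.}, 2017.
\bibitem{KOS} A.~Klivans, R.~O'Donnell and R.~Servedio. Learning geometric concepts via Gaussian surface area. \emph{FOCS}, 2008.
\bibitem{KF} K.~Knight and W.~Fu. Asymptotics for Lasso-type estimators. \emph{Ann. Statist.}, 2000.
\bibitem{LLW} C.~Leng, Y.~Lin and G.~Wahba. A note on the Lasso and related procedures in model selection. \emph{Statist. Sinica}, 2006.
\bibitem{LKA} Z.~Lyu, M.~Kolar and B.~Aragam. Fast and consistent structure learning in graphical models via approximate cross-validation. arXiv:2611.30822.
\bibitem{LTKA} Z.~Lyu, W.~M.~Tai, M.~Kolar and B.~Aragam. Inconsistency of cross-validation for structure learning in Gaussian graphical models. \emph{AISTATS}, 2024. arXiv:2312.17047.
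\bibitem{MB} N.~Meinshausen and P.~B\"uhlmann. High-dimensional graphs and variable selection with the Lasso. \emph{Ann. Statist.}, 2006.
\bibitem{M} R.~Muirhead. \emph{Aspects of Multivariate Statistical Theory}. Wiley, 1982.
\bibitem{RV} M.~Rudelson and R.~Vershynin. Small ball probabilities for linear images of high-dimensional distributions. \emph{IMRN}, 2015.
\bibitem{TLT} J.~Taylor, J.~Loftus and R.~J.~Tibshirani. Tests in adaptive regression via the Kac--Rice formula. arXiv:1308.3020.
\bibitem{T} R.~J.~Tibshirani. The lasso problem and uniqueness. \emph{Electron. J. Stat.}, 2013.
\bibitem{W} M.~Wainwright. Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). \emph{IEEE Trans. Inform. Theory}, 2009.
\bibitem{Z} Q.~Zhou. Monte Carlo simulation for Lasso-type problems by estimator augmentation. \emph{J. Amer. Statist. Assoc.}, 2014.
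\bibitem{ZJ} L.~Zhu and J.~Jiang. A sharp boundary for cross-validated lasso penalties. arXiv:2612.48699.
\end{thebibliography}

\appendix

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}}

The lemmas stated here are proved in Appendix~\ref{app:omitted}. Write $\phi$ for the standard normal density. Besides standard Gaussian and spherical concentration, we use three published facts.
\begin{itemize}
\item[(F1)] A sum of $s$ independent real variables with densities bounded by $M$ has density at most $CM/\sqrt s$ (Rogozin and Ball; see \cite{RV}).
\item[(F2)] An intersection of $k\ge2$ halfspaces has Gaussian surface area at most $C\sqrt{\log k}$ (Nazarov; see \cite{KOS}).
\item[(F3)] If $G$ is a $k\times k$ Wishart matrix with $d\ge k$ degrees of freedom and scale $M$, and $a\ne0$ is fixed, then $a^\top M^{-1}a/a^\top G^{-1}a\sim\chi^2_{d-k+1}$ \cite[Section~3.2]{M}.
\end{itemize}

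Recovery is impossible if $n<s$, so assume $N:=n-s+1\ge1$. Let $m'=\lfloor m/2\rfloor$. Define $u_0>0$ and $\xi_0$ by
\[
H(u_0)^{m'}=e^{-\mu u_0^2},\qquad \xi_0=\sqrt\mu\,u_0 .
\]

\begin{lemma}\label{lem:level}
We have $cI\le\xi_0^2\le CI$, and $\xi_0^2/(2I)\to1$ as $m/\mu\to\infty$. If $\xi_0\ge2$, then $H(u)^m\le C(u/u_0)^2e^{-\xi_0^2}$ for $0\le u\le u_0$.
\end{lemma}

Fix $\delta\in(0,1/2]$ and put $y_0=\delta\xi_0$. We may assume $y_0\ge1$, since otherwise $I\le C\delta^{-2}$ and there is nothing to prove. For real $x$ we always write
\[
x=\tan\varphi,\quad |\varphi|<\pi/2,\qquad y=y(x)=\sqrt N\max\{-\sin\varphi,0\}.
\]
Note that $y\le\sqrt N\min\{1,|x|\}$.

\subsection{Reduction to a line}

Rescaling $X_p$ changes neither $\kappa_0$ nor the event of interest, so let the noise variance be one. Then
\[
\bX_p=\bX_S\theta_S^*+\eps,\qquad \bX_S=W\Gamma_S^{1/2},\qquad \bX_j=\bX_Sa_j+\sqrt{V_{jj}}\,z_j\quad(j\in S^c),
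\]
where $a_j=\Gamma_S^{-1}\Gamma_{Sj}$. The matrix $W$ and the vectors $\eps$, $z_j$ are standard Gaussian. The objects $W$, $\eps$ and $(z_j)_j$ are independent, and the rows of $(\sqrt{V_{jj}}z_j)_j$ are independent with covariance $V$.

For $q\in\{\pm1\}^s$ define
\begin{gather*}
b_q=\Gamma_S^{-1/2}q,\qquad Q=\norm{b_q}^2,\qquad \be=\be_q=b_q/\sqrt Q,\qquad K_q=Q\,\svmax(\Gamma_S)/s\ge1,\\
\cC_q=\{\Delta\in\R^s:\sign(\theta_S^*+\Gamma_S^{-1/2}\Delta)=q\}.
\end{gather*}
The dependence on $q$ is often suppressed. Let the columns of $O$ be an orthonormal basis of $\be^\perp$, and put $w=W\be$ and $W_\perp=WO$. For each of the $2m$ indices $i=(j,\pm)$, let $z_i=\pm z_j$ and $\omega_i=(1\mp a_j^\top q)/\sqrt{V_{jj}Q}$. With $^+$ denoting the pseudoinverse, set
\[
\alpha=W_\perp^+\eps,\qquad\beta=W_\perp^+w,\qquad\gamma_i=W_\perp^+z_i .
\]
These vectors are empty if $s=1$. A tilde denotes projection onto the orthogonal complement of the columns of $W_\perp$, which we identify with $\R^N$. The \emph{reduced data} $(\tilde w,\tilde\eps,(\tilde z_i)_i)$ form a Gaussian sample of size $N$, independent of $(W_\perp,\alpha,\beta,(\gamma_i)_i)$.

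Consider a vector $\theta$ with support $S$ and signs $q$. Its error $\Delta=\Gamma_S^{1/2}(\theta_S-\theta^*_S)$ lies in $\cC_q$, its risk is $\norm\Delta^2$, and its residual is $r=\eps-W\Delta$. The KKT conditions on $S$ read $W^\top r=n\lambda b_q$. They hold if and only if, for some $x$,
\[
\Delta=\Delta(x):=x\be+O(\alpha-x\beta),\qquad r=r(x):=\tilde\eps-x\tilde w,\qquad n\lambda\sqrt Q=\tilde w^\top r .
\]
Put $\hat r=r/\norm r$ and $\xi=\tilde w^\top\hat r$. Positivity of $\lambda$ and the KKT conditions on $S^c$ become
\begin{equation}\label{eq:feas}
\xi>0,\qquad \tilde z_i^\top\hat r\le\omega_i\xi\quad\text{for all }i .
\end{equation}
Call $x$ \emph{feasible} if \eqref{eq:feas} holds. After multiplication by $\norm r$ these conditions are affine in $x$. So the feasible points form an interval, determined by the reduced data. Half the derivative of the risk along the line is
\[
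D(x)=x-\beta^\top(\alpha-x\beta).
\]

Let $(U_i)_i$ have the law of one row of $(z_i)_i$. Given the variables outside a set $J\subseteq S^c$, the vector $(\sqrt{V_{jj}}U_{(j,+)})_{j\in J}$ has covariance at least $\svmin(V)\Id$. It is therefore the sum of a vector with i.i.d.\ $\cN(0,\svmin(V))$ entries and an independent vector. The constraints $U_i\le\omega_it$ confine each entry to an interval of length $2t/\sqrt Q$. Centered intervals have the largest Gaussian measure, and $\svmin(V)Q\ge K_q\mu$. Hence
\begin{equation}\label{eq:slab}
\Pr\big(U_i\le\omega_it\text{ for all }i\in J\times\{\pm\}\ \big|\ \text{variables outside }J\big)\le H\big(t/\sqrt{K_q\mu}\big)^{|J|}.
\end{equation}

\begin{lemma}\label{lem:laws}
Fix $q$, $x$ and $i$, with $N\ge2$. Let $w_1$ and $\Lambda$ be the lengths of the components of $\tilde w$ and $\tilde z_i$ orthogonal to $r$. Let $g_0$ be the coordinate of $\tilde z_i$ in the direction of the first of these components. Put $\alpha'=(\alpha-x\beta)\cos\varphi$ and $\rho=\norm{\alpha'}^2/(1+\norm{\alpha'}^2)$. Then
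\begin{gather*}
\norm r=A/\cos\varphi,\qquad \xi=\zeta\cos\varphi-A\sin\varphi,\qquad w_1=B\cos\varphi,\\
(1-\rho)D(x)=x-\frac{\sqrt\rho\,g_1}F,\qquad (1-\rho)\gamma_i^\top(\alpha-x\beta)=\frac{\sqrt\rho\,g_2}{F\cos\varphi}.
\end{gather*}
Here $A\sim\chi_N$, $B,\Lambda\sim\chi_{N-1}$, $F\sim\chi_{N+2}$, and $\zeta,g_0,g_1,g_2$ are standard normal. The variables $A$, $B$, $F$, $\zeta$, $(g_0,\Lambda)$, $g_1$, $g_2$, $\alpha'$ are independent. Also $\rho\sim\mathrm{Beta}(\frac{s-1}2,\frac{N+1}2)$, with $\rho=0$ if $s=1$. The formula for $\xi$ holds for $N=1$ too.
\end{lemma}

The next lemma replaces the union bound over signs. Define
\[
\pi_q(x)=\Pr(\Delta(x)\in\cC_q),\qquad
\psi(x)=\begin{cases}\sqrt N\,(1+Nx^2)^{-1},&x\le0,\\ \sqrt N\,(1+x^2)^{-(N+1)/2},&x>0.\end{cases}
\]

\begin{lemma}\label{lem:disjoint}
For $M\succ0$ and $\tau\ge0$, the sets $\cC_q+\tau M\be_q/(\be_q^\top M\be_q)^{1/2}$ are pairwise disjoint. Moreover, $\sum_q\int\pi_q(x)\psi(x)\,dx\le C$.
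\end{lemma}

A local minimizer of $\mathcal R$ with support $S$ gives a sign vector $q$ and a feasible $x$ with $\Delta(x)\in\cC_q$. We distinguish two cases.

\subsection{Case I: no constraint is tight}

All nearby points of the line are then Lasso solutions for nearby penalties. So $x$ is the zero $x_*=\alpha^\top\beta/(1+\norm\beta^2)$ of $D$.

\begin{lemma}\label{lem:stationary}
We have $\sum_qK_q^{-1}\Pr(\Delta(x_*)\in\cC_q)\le C$ and
\[
\sum_q\Pr\big(\Delta(x_*)\in\cC_q,\ y(x_*)>y_0\big)\le C\big(e^{-\xi_0^2}+e^{-cN}+e^{-cny_0^2/(s+\xi_0^2)}\big).
\]
\end{lemma}

Fix $x$ with $y\le y_0$. By Lemma~\ref{lem:laws}, $\xi$ is distributed as a $1$-Lipschitz function of a standard Gaussian vector, with mean at most $y$. Thus $\Pr(\xi>y_0+t)\le e^{-t^2/2}$ for $t\ge0$. Lemma~\ref{lem:level} implies $H(u)^m\le C(u/u_0)^2$ for all $u$. By that lemma and \eqref{eq:slab},
\[
K_q\Pr(x\text{ is feasible})\le Ce^{-\xi_0^2}+C\,\E\big[(\xi/\xi_0)^2\ind{\xi>\xi_0}\big]\le Ce^{-(1-\delta)^2\xi_0^2/2}.
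\]
The point $\Delta(x_*)$ is independent of the reduced data, and $y>y_0$ requires $N>y_0^2$. Therefore Lemma~\ref{lem:stationary} gives
\begin{equation}\label{eq:caseI}
\Pr(\text{Case I})\le Ce^{-(1-\delta)^2\xi_0^2/2}+C\,\ind{N>y_0^2}\big(e^{-cN}+e^{-cny_0^2/(s+\xi_0^2)}\big).
\end{equation}

\subsection{Case II: some constraint is tight}

If $N=1$, this case has probability zero, so let $N\ge2$. Almost surely every constraint has nonzero slope in $x$. For each $q$, the point $x$ is then one of at most two endpoints of the feasible interval, and these are independent of $(\alpha,\beta)$.

Put $\rho_0=\min\{1,C_0(s+\xi_0^2)/n\}$. By Lemma~\ref{lem:laws}, $\rho$ is distributed as the squared norm of $s-1$ coordinates of a uniform unit vector in $\R^{n+1}$. For a large universal $C_0$, this gives $\Pr(\rho>\rho_0)\le2^{-s}e^{-\xi_0^2}$. So endpoints with $\rho>\rho_0$ contribute at most $2e^{-\xi_0^2}$ in total.

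To handle the other endpoints, define for $t>0$
\[
\sigma_i(t)=\phi(\omega_it)\,\Pr\big(U_{i'}\le\omega_{i'}t\text{ for all }i'\ \big|\ U_i=\omega_it\big).
\]
Let $\E'$ denote expectation under the law of Lemma~\ref{lem:laws}, except that $A\sim\chi_{N-1}$, $B\sim\chi_N$, and $\rho$ is a fixed number. Let $\mathcal L_i$ be the event
\begin{equation}\label{eq:L}
(\Lambda^2-\omega_iw_1g_0)\,\big|xF-\sqrt\rho\,g_1\big|\le|g_0-\omega_iw_1|\,B\sqrt\rho\,|g_2| .
\end{equation}

\begin{lemma}\label{lem:knots}
Case II occurs with signs $q$ and $\rho\le\rho_0$ with probability at most $\int\pi_q(x)f_q(x)\,dx$, where
\[
f_q(x)=\cos^2\varphi\ \sup_{\rho\le\rho_0}\E'\Big[\ind{\xi>0}\sum_i\sigma_i(\xi)\,|g_0-\omega_iw_1|\,\mathbf 1_{\mathcal L_i}\Big].
\]
\end{lemma}

Together with Lemma~\ref{lem:disjoint}, this yields
\begin{equation}\label{eq:caseII}
\Pr(\text{Case II})\le2e^{-\xi_0^2}+C\sup_{q,x}f_q(x)/\psi(x).
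\end{equation}
Put $L=1+\sqrt{(\log m)/N}$ and $\bar y=y\,\E'A/\sqrt N\in[y/2,y]$.

\begin{lemma}\label{lem:surface}
For an interval $T\subseteq(0,\infty)$, let $\Theta(T)=e^{-\mathrm{dist}(\bar y,T)^2/2}\sup_{t\in T}H(t/\sqrt\mu)^{m'}$. Then
\[
\frac{\cos^2\varphi}{\psi(x)}\,\E'\Big[\ind{\xi\in T}\sum_i\sigma_i(\xi)\big(1+\sqrt N|\omega_i|\cos\varphi\big)\Big]\le CL(1+y^2)\,\Theta(T).
\]
\end{lemma}

We apply this through the inequality
\begin{equation}\label{eq:factor}
|g_0-\omega_iw_1|\le\big(|g_0|+B/\sqrt N\big)\big(1+\sqrt N|\omega_i|\cos\varphi\big).
\end{equation}
The first factor is independent of $\xi$ and has bounded second moment.

\paragraph{Points with $y\le y_0$.} Taking $T=(0,\xi_0]$ and $T=(\xi_0,\infty)$ gives
\begin{equation}\label{eq:near}
f_q(x)/\psi(x)\le CL\,\xi_0^2\,e^{-(1-\delta)^2\xi_0^2/2}.
\end{equation}

\paragraph{Points with $y>y_0$.} Let $Y=\max\{\xi_0,y/4\}$. Suppose that $\eta>0$ and $h=2\sqrt{\log m}+2\eta$ satisfy
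\begin{equation}\label{eq:eta}
\eta\,(1+h/Y)\le\tfrac1{200}\min\big\{\sqrt N,\ y/\sqrt{\rho_0}\big\}.
\end{equation}
We claim that, for a universal $c_0>0$,
\begin{equation}\label{eq:far}
f_q(x)/\psi(x)\le CL\,Y^2\big(e^{-Y^2/2}+e^{-c_0\eta^2}\big).
\end{equation}
We split the terms of $f_q$ into three groups.

First take $\xi<Y$. If $Y=\xi_0$, then $\Theta((0,Y))\le e^{-\xi_0^2}$. If $Y=y/4$, then $\bar y\ge2Y$. In both cases $\Theta((0,Y))\le e^{-Y^2/2}$.

Next take $\xi\ge Y$ and $|\omega_i|\xi>h$. Since $\xi\ge1$ and $\sigma_i(\xi)\le\phi(\omega_i\xi)$, we have $\sigma_i(\xi)(1+\sqrt N|\omega_i|)\le C\sqrt Ne^{-h^2/4}$. There are $2m$ indices, and $\cos^2\varphi/\psi(x)\le(1+y^2)/\sqrt N$. So these terms contribute at most $CY^2e^{-\eta^2}$.

In the remaining terms, $|\omega_i|\le h/Y$. Consider the event
\[
|g_0|,|g_1|,|g_2|\le\eta,\qquad B\le2\sqrt N,\qquad\Lambda,F\ge\sqrt N/2 .
\]
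On it, \eqref{eq:eta} shows that the left side of \eqref{eq:L} is at least $(N/4-N/100)(y/2-y/200)>Ny/32$. The right side is at most $4N(1+h/Y)\sqrt{\rho_0}\,\eta\le Ny/50$. Hence $\mathcal L_i$ fails. The complementary event is independent of $\xi$, and it has probability at most $Ce^{-c\eta^2}$ because $\eta^2\le N$. Apply Cauchy--Schwarz to its indicator and the first factor in \eqref{eq:factor}, and use Lemma~\ref{lem:surface} with $\Theta\le1$. This proves \eqref{eq:far}.

\subsection{Combining the cases}

We first check that
\begin{equation}\label{eq:ups}
\Upsilon\log m\le C\max\{\xi_0^2,N\},\qquad \Upsilon\rho_0\log m\le C\xi_0^2 .
\end{equation}
By \eqref{eq:Ibounds}, $\min(1,\mu)\log m\le C\xi_0^2$. This proves both claims if $\Upsilon\le2\min(1,\mu)$. Otherwise $2\mu<\Upsilon\le n/(\kappa+\log p)$. Then $\mu<1$ and $n>2s$, so $\Upsilon\log m\le n\le2N$. Also
\[
\Upsilon\rho_0\log m\le C_0\frac{(s+\xi_0^2)\log m}{\kappa+\log p}\le C_0(\mu\log m+\xi_0^2)\le C\xi_0^2 .
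\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta=1/2$. If $N>y_0^2$, then $n\ge\max\{s,\xi_0^2/4\}$. So \eqref{eq:caseI} is always at most $Ce^{-c\xi_0^2}$.

For $y>\xi_0/2$ we have $\xi_0\le Y\le2y\le2\sqrt N$. Take $\eta=c_1\sqrt\Upsilon\,Y$ with $c_1\le1$. Then
\[
\eta(1+h/Y)\le3c_1Y+2c_1\sqrt{\Upsilon\log m}.
\]
By \eqref{eq:ups}, condition \eqref{eq:eta} holds for a small universal $c_1$, and $L\le C\xi_0/\sqrt\Upsilon$. Now \eqref{eq:caseII}, \eqref{eq:near} and \eqref{eq:far} give
\[
\Pr(\text{Case II})\le C\Upsilon^{-1/2}\sup_{Y\ge\xi_0}Y^3e^{-c\Upsilon Y^2}\le C\Upsilon^{-2}e^{-c\Upsilon\xi_0^2/2}.
\]
Lemma~\ref{lem:level} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For large $C_\delta$ we have $\Upsilon=1$, $N\ge n/2$ and $L\le2$, and \eqref{eq:caseI} is at most $Ce^{-(1-\delta)^2\xi_0^2/2}$. Fix $C_1\ge1$ with $c_0C_1^2\ge1$. For $y>y_0$, take $\eta=\max\{c_1Y,C_1\xi_0\}$.

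If $c_1Y>C_1\xi_0$, then $y>4\xi_0$, and \eqref{eq:eta} was verified above. Otherwise $\eta^2(1+h/Y)^2\le C(\xi_0^2+\log m)$. By \eqref{eq:Ibounds}, $s(\log m)/\xi_0^2\le C(s+\kappa)$, so
\[
(\xi_0^2+\log m)\max\Big\{\frac1N,\frac{\rho_0}{y_0^2}\Big\}\le\frac{C(s+\kappa+\log p+I)}{\delta^2n}.
\]
Thus \eqref{eq:eta} holds for large $C_\delta$. With this $\eta$, the right side of \eqref{eq:far} is at most $C\xi_0^2e^{-\xi_0^2/2}$. Altogether $P_n(\Sigma)\le C\xi_0^2e^{-(1-\delta)^2\xi_0^2/2}$. Apply this with $\delta/4$ in place of $\delta$, and use Lemma~\ref{lem:level}.
\end{proof}

\section{Proof of Theorem~\ref{thm:limit}}

Notation introduced in this section and the next is local. Let the noise variance be one, let $\widehat\Gamma$ be the sample version of $\Gamma$, and put $w_n=(\bX_j^\top\eps/\sqrt n)_{j<p}$. The Lasso path is a function of $(\widehat\Gamma,w_n)$. By Skorokhod representation, we may assume that $\widehat\Gamma\to\Gamma$ and $w_n\to w\sim\cN(0,\Gamma)$ almost surely.

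Put $u_n(t)=\sqrt n(\wtheta^{t/\sqrt n}-\theta^*)$ and $h(u)=q^\top u_S+\norm{u_{S^c}}_1$. On bounded sets and for large $n$, the rescaled Lasso objective is $\frac12u^\top\widehat\Gamma u-w_n^\top u+th(u)$, up to a constant. By strong convexity, $u_n(t)$ converges uniformly on bounded sets of $t$ to
\[
u(t)=\arg\min_u\ \tfrac12u^\top\Gamma u-w^\top u+th(u).
\]
Since $h$ is positively homogeneous, the minimum value is $-\frac12\varrho(t)$, where $\varrho(t)=u(t)^\top\Gamma u(t)$ is the limiting risk. A minimum of affine functions of $t$ is concave. Hence $\varrho$ is convex, and $\varrho'(t)=-2h(u(t))$.

Let $\zeta=q^\top\Gamma_S^{-1}w_S/\sqrt Q$ and $U=w_{S^c}-\Gamma_{S^cS}\Gamma_S^{-1}w_S$. These have the stated joint law. By the KKT conditions, $u(t)_{S^c}=0$ exactly on
\[
J=\{t\ge0:\norm{U+ta}_\infty\le t\}.
\]
Almost surely $0\notin J$. On $J$ we have $u(t)_S=\Gamma_S^{-1}(w_S-tq)$, so $\varrho'(t)=2Q(t-t_0)$ with $t_0=\zeta/\sqrt Q$.

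The rescaled risk is bounded as $t\downarrow0$. If $u_n(t)$ is bounded, then the Lasso solution is nonzero for large $n$, and $t=\norm{w_n-\widehat\Gamma u_n(t)}_\infty$ is bounded. So the minimization over $t$ can be restricted to a bounded interval.

Suppose $\norm{U+t_0a}_\infty<t_0$. Then $t_0$ is the unique minimizer of $\varrho$. For large $n$, oracle penalties exist and their rescaled values converge to $t_0$. Near $t_0$ the KKT inequalities on $S^c$ are strict, so the support is $S$.

Conversely, suppose that recovery occurs for infinitely many $n$. A limit point of the rescaled oracle penalties lies in $J$ and minimizes $\varrho$, so it equals $t_0$. The event $\norm{U+t_0a}_\infty=t_0$ has probability zero, and the limit formula follows.

By \eqref{eq:slab}, the limit is at most $\Psi_m(s/\kappa)$. For $\Gamma=\mathrm{diag}(\kappa'\Id_s,\Id_m)$ it equals $\Psi_m(s/\kappa')$. If $1<\kappa'<\kappa$, the noise variance is one and $\theta^*$ is small enough, then $\kappa(\Sigma)\le\kappa$. Letting $\kappa'\uparrow\kappa$ identifies the supremum.

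Finally, take $u^2=2\log(1+m/\mu)$. Then $H(u)\ge1-e^{-u^2/2}=m/(m+\mu)$, and
\[
\Psi_m(\mu)\ge\Pr(\zeta\ge\sqrt\mu\,u)\,H(u)^m\ge\frac{c\,e^{-I}}{\sqrt{1+I}}.\tag*{\qedsymbol}
\]

\section{Proof of Theorem~\ref{thm:small}}

Take $\Gamma=\mathrm{diag}(\kappa\Id_s,\Id_m)$, unit noise variance, and $\theta^*_S=\be:=s^{-1/2}(1,\dots,1)^\top$. Every eigenvalue of $\Sigma_p$ is $1$, $\kappa$, or an eigenvalue of $\left(\begin{smallmatrix}\kappa&\kappa\\\kappa&\kappa+1\end{smallmatrix}\right)$. Hence $\kappa(\Sigma_p)\le(2\kappa+1)^2/\kappa\le5\kappa$. We will find one non-neighbor whose entry makes the rest of the path worse.

\paragraph{The event.} Put $R^2=\nu/(2\mu)\ge2$, and define $\vartheta\in[\pi/4,\pi/2)$ by $\cos\vartheta=1/R$. For small $\delta>0$ let
\[
a=(a_1,a_2)=\frac{1+\delta}R(\cos\vartheta,\sin\vartheta)+2\mu(\sin\vartheta,-\cos\vartheta).
\]
Then $a_2>0$, $a_1+a_2\sqrt{R^2-1}=1+\delta$, and $R^2\norm a^2=(1+\delta)^2+2\nu\mu$. Since $\mu\le1/10$, for small $\delta$ we also have
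\begin{equation}\label{eq:reverse}
a_1-\norm a^2-\mu=\mu(2\sin\vartheta-1-4\mu)-\delta(1+\delta)/R^2>0 .
\end{equation}
In particular, $0<a_1<1$.

Write $\bar W=W/\sqrt n$, $\bar w=\bar W\be$, $\bar\eps=\eps/\sqrt n$ and $\bar z_j=\sqrt{\mu/n}\,z_j$. Let $\mathcal A_j$ be the following event, where the tolerances tend to zero sufficiently slowly.
\begin{itemize}
\item[(a)] The Gram matrix of $(\bar W,\bar\eps)$ is $\Id+o(1)$.
\item[(b)] The projection of $\bar z_j$ on their span is $a_1\bar w+a_2\bar\eps+o(1)$, and the remainder has squared norm $\mu+o(1)$.
\item[(c)] The polytope $\mathcal P=\{u:|\bar z_l^\top u|\le1\text{ for }l\neq j\}$ lies in the centered ball of radius $R+o(1)$. It contains the centered ball of radius $R-o(1)$ in $\mathcal V=\mathrm{span}(\bar W,\bar\eps,\bar z_j)$.
\end{itemize}
Event (a) has probability tending to one. Given (a), event (b) has probability $\exp(-n\norm a^2/(2\mu)+o(n))=p^{-R^2\norm a^2+o(1)}$.

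Given $(W,\eps,z_j)$, event (c) has probability tending to one. Indeed, a chi-square union bound shows that every other $\bar z_l$ has projection on $\mathcal V$ of norm at most $1/R+o(1)$. This is the second inclusion. For the first, fix $\gamma\in(0,1)$. For large $p$, each unit vector $u$ satisfies
\[
\Pr\big(\max_{l\ne j}|\bar z_l^\top u|\le(1-\gamma)/R\big)\le e^{-m^\gamma}.
\]
There is a $\gamma$-net of the sphere with $(3/\gamma)^n=m^{O(1)}$ points, and $\max_{l\neq j}\norm{\bar z_l}=O(1)$ with probability tending to one. Take a union bound over the net and let $\gamma\downarrow0$.

Since $\norm a>1/R$, conditions (b) and (c) make the events $\mathcal A_j$ disjoint for large $p$. Their union therefore has probability $p^{-2\nu\mu-2\delta-\delta^2+o(1)}$. As $\delta$ is arbitrary, it suffices to prove recovery on $\mathcal A_j$ for large $p$.

\paragraph{The limiting path.} Put $t=\lambda\sqrt\mu$, $\Delta=\sqrt\kappa(\theta_S-\be)$, $\eta=\theta_j/\sqrt\mu$ and $r=\bar\eps-\bar W\Delta-\eta\bar z_j$. Divide the Lasso objective by $t$ and minimize over the other coefficients. By duality, $(\Delta,\eta)$ minimizes
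\[
\max_{u\in\mathcal P}\Big\{u^\top r-\frac t2\norm u^2\Big\}+\frac{\norm{\sqrt\kappa\,\be+\Delta}_1}{\sqrt s}+|\eta| .
\]
By (a)--(c), this converges locally uniformly in $(t,\Delta,\eta)$, including at $t=0$. In the limit, $\mathcal P$ is the ball of radius $R$ and the inner products in (a) and (b) are exact. The limit is coercive. It is strictly convex, because its first term is a strictly increasing convex function of $\norm r$ and the limiting vectors $\bar W,\bar\eps,\bar z_j$ are linearly independent. So the minimizers converge uniformly on bounded sets of $t$. The gradient in $r$ of the limiting first term is $r/\max\{t,\norm r/R\}$.

Let $t_0=a_2/(1-a_1)$. The KKT conditions show that the limiting Lasso restricted to $S\cup\{j\}$ has $\Delta=x(t)\be$, where
\[
\begin{cases}
\eta=0,\quad x=-\min\{t,\sqrt\kappa\},&t\ge t_0,\\[2pt]
\eta=\dfrac{a_2-(1-a_1)t}{a_2^2+\mu},\quad x=-t-a_1\eta,&t\le t_0 .
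\end{cases}
\]
On $(0,t_0)$ we have $x'(t)=(a_1-\norm a^2-\mu)/(a_2^2+\mu)>0$ by \eqref{eq:reverse}. Also $x(0)\ge-1/(2\sqrt\mu)>-\sqrt\kappa$. This confirms the signs on $S$ and shows that $t_0<\sqrt\kappa$.

For $t\ge t_0$ we have $\norm r^2/t^2\le1+t_0^{-2}<R^2$, whereas $\norm r/t\to\infty$ as $t\downarrow0$. Let $t_1\in(0,t_0)$ be the largest $t$ with $\norm r/t=R$. By the gradient formula, the full limiting solution equals the restricted one for $t\ge t_1$ and is constant for $t\le t_1$. Along the full limiting path, therefore, $\norm\Delta^2$ has its unique minimum at $t_0$.

\paragraph{The oracle.} For large $p$, the actual solution is zero when $t\ge2\sqrt\kappa$. Near $t_0$, the actual restricted solution has $r/t\in\mathcal P$ by (c), so it is the full solution. There the path consists of two linear pieces, whose slopes and common knot converge to those above.

The risk is always at least $\norm\Delta^2$, with equality at the knot. By uniform convergence, its infimum is therefore attained only near $t_0$. In that neighborhood the risk equals $\norm\Delta^2+\mu\eta^2$, which strictly increases on both sides of the knot. So the knot is the unique oracle penalty, and the support there is $S$. \qed

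\section{Omitted proofs}\label{app:omitted}

\subsection{Proof of Lemma~\ref{lem:level}}

The function $-u^{-2}\log H(u)$ decreases continuously from $\infty$ to $0$, and equals $\mu/m'$ at $u_0$. Hence $u_0^2\sim2\log(m'/\mu)$ as $m'/\mu\to\infty$, and $u_0^2\sim\frac{m'}{2\mu}\log(\mu/m')$ as $m'/\mu\to0$. Also $I/\mu=\log(1+t)+t\log(1+1/t)$ with $t=m/\mu$. Since $m/3\le m'\le m/2$, the first two claims follow.

If $u_0\le1$, then $H(u)\le C(u/u_0)H(u_0)$ for $0\le u\le u_0$. Apply this to two of the $m$ factors to get the last claim. If $u_0>1$, then $4\le\xi_0^2=-m'\log H(u_0)\le me^{-u_0^2/2}$. Since $uH'(u)/H(u)\ge e^{-u^2/2}$, the function $H(u)^m/u^2$ increases on $(0,u_0]$, and the claim follows again. \qed

\subsection{Proof of Lemma~\ref{lem:laws}}

The vectors $\eps'=\eps\cos\varphi-w\sin\varphi$ and $w'=\eps\sin\varphi+w\cos\varphi$ are independent and standard Gaussian. We have $r=\tilde\eps'/\cos\varphi$ and $\tilde w=\tilde w'\cos\varphi-\tilde\eps'\sin\varphi$. Take $A=\norm{\tilde\eps'}$ and $\zeta=\tilde w'^\top\hat r$, and let $B$ be the length of the rest of $\tilde w'$. Rotational invariance gives all the claims about the reduced data.

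For $s=1$ the other claims are trivial, so let $s\ge2$. We have $\alpha'=W_\perp^+\eps'$. With $\beta'=W_\perp^+w'$,
\[
D(x)=x(1+\norm{\alpha'}^2)-\beta'^\top\alpha',\qquad\gamma_i^\top(\alpha-x\beta)=\gamma_i^\top\alpha'/\cos\varphi .
\]
Given $G=W_\perp^\top W_\perp$, the vectors $\alpha',\beta',\gamma_i$ are independent $\cN(0,G^{-1})$. So $(\beta'^\top\alpha',\gamma_i^\top\alpha')=(\alpha'^\top G^{-1}\alpha')^{1/2}(g_1,g_2)$, with $(g_1,g_2)$ standard normal and independent of $(G,\alpha')$.

By Bayes' formula, given $\alpha'$, the matrix $G$ is Wishart with $n+1$ degrees of freedom and scale $(\Id+\alpha'\alpha'^\top)^{-1}$. By (F3),
\[
\alpha'^\top G^{-1}\alpha'=\norm{\alpha'}^2(1+\norm{\alpha'}^2)/F^2,
\]
where $F\sim\chi_{N+2}$ is independent of $\alpha'$. This gives the two remaining formulas. Finally, write $\alpha'=G^{-1/2}g$ with $g$ standard Gaussian and independent of $G$. By (F3), $\norm{\alpha'}^2$ is a ratio of independent $\chi^2_{s-1}$ and $\chi^2_{N+1}$ variables, which gives the law of $\rho$. \qed

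\subsection{Proof of Lemma~\ref{lem:disjoint}}

Let $\Delta\in\cC_q$ and $\Delta'\in\cC_{q'}$ with $q\ne q'$. Comparing signs coordinatewise gives $(b_q-b_{q'})^\top(\Delta-\Delta')>0$. Write $\norm b_M^2=b^\top Mb$. By Cauchy--Schwarz,
\[
(b_q-b_{q'})^\top M\big(b_q/\norm{b_q}_M-b_{q'}/\norm{b_{q'}}_M\big)\ge0 .
\]
So the translates of $\Delta$ and $\Delta'$ cannot coincide.

Now take $M=(W^\top W)^{-1}$, for which $\be^\top M\be=\norm{\tilde w}^{-2}$. Define $x_\tau$ by $\tilde w^\top r(x_\tau)=\tau\norm{\tilde w}$. Then $W^\top r(x_\tau)=\tau\norm{\tilde w}\be$, that is,
\[
\Delta(x_\tau)+\tau M\be/(\be^\top M\be)^{1/2}=W^+\eps .
\]
The right side does not depend on $q$. Hence the events $\{\Delta(x_\tau)\in\cC_q\}$ are disjoint.

The variable $x_\tau$ is a function of the reduced data, and has the law of $(\zeta-\tau)/A$ with $A\sim\chi_N$ independent of $\zeta$. Its density is $p_\tau(x)=\E[A\phi(Ax+\tau)]$. Therefore $\sum_q\int\pi_qp_\tau\le1$ for every $\tau\ge0$.

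For $x>0$, we have $p_0(x)=(2\pi)^{-1/2}(\E A)(1+x^2)^{-(N+1)/2}\ge c\psi(x)$. For $x\le0$, restricting to $\tau\in[A|x|,A|x|+1]$ gives
\[
\int_0^\infty\frac{p_\tau(x)}{(1+\tau)^2}\,d\tau\ge c\,\E\frac A{(2+A|x|)^2}\ge c\psi(x).
\]
The second claim follows. \qed

\subsection{Proof of Lemma~\ref{lem:stationary}}

If $s=1$, then $\Delta(x_*)=0$ and the claims are immediate. Let $s\ge2$.

\paragraph{The law of $\Delta(x_*)$.} Integrating over the Wishart law of $W_\perp^\top W_\perp$ shows that $(\alpha,\beta)$ has density proportional to $\det(\Id+\alpha\alpha^\top+\beta\beta^\top)^{-(n+2)/2}$. Put $v=\alpha-x_*\beta$. Then $x_*=\beta^\top v$ and $\alpha=(\Id+\beta\beta^\top)v$. This substitution has Jacobian $1+\norm\beta^2$, and the determinant equals $(1+\norm\beta^2)(1+\norm v^2+x_*^2)$. So $(v,\beta)$ has density proportional to
\[
(1+\norm\beta^2)^{-n/2}\big(1+\norm v^2+(\beta^\top v)^2\big)^{-(n+2)/2}.
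\]
The coordinate of $\beta$ along $v$ is $x_*/\norm v$. Integrating out its other $s-2$ coordinates turns the first factor into a multiple of $(1+x_*^2/\norm v^2)^{-(N+1)/2}$. Changing variables from that coordinate to $x_*$ contributes $1/\norm v$. Thus $\Delta(x_*)=x_*\be+Ov$ has density proportional to
\[
\norm\Delta^{-1}\big(1-(\be^\top\Delta)^2/\norm\Delta^2\big)^{N/2}\big(1+\norm\Delta^2\big)^{-(n+2)/2}.
\]
Equivalently, take $g\sim\cN(0,\Id_s)$ and $F\sim\chi_{N+2}$ independent. Then
\[
\Pr(\Delta(x_*)\in\mathcal A)=\E\big[\ell_q(g)\ind{g/F\in\mathcal A}\big],\qquad
\ell_q(g)\propto\norm g^{-1}\big(1-(\be_q^\top g)^2/\norm g^2\big)^{N/2}.
\]
In polar coordinates, the normalizing constant is
\[
\E\norm g^{-1}\cdot\int_0^{\pi/2}\cos^{n-1}\vartheta\,d\vartheta\Big/\int_0^{\pi/2}\cos^{s-2}\vartheta\,d\vartheta\ \ge\ c/\sqrt n.
\]
Hence
\begin{equation}\label{eq:ell}
\ell_q(g)\le\frac{C\sqrt n}{\norm g}\exp\Big(-\frac{N(\be_q^\top g)^2}{2\norm g^2}\Big).
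\end{equation}
Under the weight $\ell_q$, the norm $\norm g$ has law $\chi_{s-1}$. From now on we condition on $F$. The sets $F\cC_q$ are the sign cells for the coefficient vector $F\theta^*$.

\paragraph{The first claim.} For suitable constants, $\Pr(\chi_{s-1}\notin[c\sqrt s,C\sqrt s])\le2^{-s}$. So values of $\norm g$ outside this range contribute at most one to the sum over $q$.

Let $q(g)$ index the cell containing $g$, and put $Z=\Gamma_S^{-1/2}g$ and $\bar\sigma=\svmax(\Gamma_S)$. Then
\[
T:=b_{q(g)}^\top g=\sum_{k\in S}\sign(F\theta_k^*+Z_k)\,Z_k .
\]
Write $Z$ as the sum of a $\cN(0,\bar\sigma^{-1}\Id)$ vector and an independent vector, and condition on the latter. The summands of $T$ become independent. Each has density at most $C\sqrt{\bar\sigma}$, because it equals $Z_k$ or $-Z_k$. By (F1), $T$ has density at most $C\sqrt{\bar\sigma/s}$.

If $K_q\le K$, then $(\be_q^\top g)^2\ge T^2\bar\sigma/(Ks)$ on $F\cC_q$. So \eqref{eq:ell} gives
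\begin{align*}
\sum_{q:K_q\le K}\Pr(\Delta(x_*)\in\cC_q)
&\le1+C\sqrt{n/s}\ \E\exp\Big(-\frac{cN\bar\sigma T^2}{Ks^2}\Big)\\
&\le1+C\sqrt{n/s}\,\min\big\{1,\sqrt{Ks/N}\big\}\le C\sqrt K,
\end{align*}
where we used $n\le2\max\{s,N\}$. Summing over dyadic ranges of $K_q$ proves the first claim.

\paragraph{The second claim.} The cells are disjoint, so the event $F<\sqrt N/2$ contributes at most $Ce^{-cN}\sqrt n\,\E\norm g^{-1}\le Ce^{-cN}\sqrt{n/s}$. This is acceptable because $n/s\le N$. If $F\ge\sqrt N/2$, then $y(x_*)>y_0$ forces $\be_q^\top g\le-\tau$, where $\tau=y_0/2$. Let $\mathcal B_q=F\cC_q\cap\{\be_q^\top g\le-\tau\}$.

Suppose $n>2s$. Then $n\le2N$. Since $y_0\ge1$, \eqref{eq:ell} gives $\ell_q(g)\le C\exp(-cny_0^2/\norm g^2)$ on $\mathcal B_q$. The claim follows because the sets $\mathcal B_q$ are disjoint and $\Pr(\norm g^2>C(s+\xi_0^2))\le e^{-\xi_0^2}$.

Suppose $n\le2s$. On $\mathcal B_q$, the Gaussian density at $g$ is at most $e^{-\tau^2/2}$ times its value at $g+\tau\be_q$. The sets $\mathcal B_q+\tau\be_q$ are disjoint, by Lemma~\ref{lem:disjoint} with $M=\Id$. Thus $\Pr(g\in\bigcup_q\mathcal B_q)\le e^{-\tau^2/2}$. By H\"older's inequality, the contribution is at most
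\[
C\sqrt n\,\big(\E\norm g^{-3/2}\big)^{2/3}e^{-\tau^2/6}\le Ce^{-y_0^2/24}.
\]
This suffices, since $n/(s+\xi_0^2)\le2$. \qed

\subsection{Proof of Lemma~\ref{lem:knots}}

The point where constraint $i$ is tight is determined by $(\tilde w,\tilde\eps,\tilde z_i)$. Since $V\succ0$, almost surely no constraint of another variable is tight there. The two constraints of one variable cannot both be tight when $\xi>0$. So we may assume that exactly one constraint $i=(j,\pm)$ is tight.

Put $u=\tilde z_i-\omega_i\tilde w$, so that $u^\top r=0$, and let
\[
k=u^\top\tilde w=(g_0-\omega_iw_1)w_1,\qquad l=u^\top\tilde z_i=\Lambda^2-\omega_iw_1g_0 .
\]
Almost surely $k\neq0$. We follow the two rays of \cite{LTKA}, for small $t>0$.

On the first ray, replace $x$ by $x+tk$. Then $u^\top r=-tk^2<0$, so this point is feasible. Local minimality gives $kD(x)\ge0$.

On the second ray, put $x'=x-tl/k$ and
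\[
\theta_j=\pm t/\sqrt{V_{jj}},\qquad \Delta'=x'\be+O(\alpha-x'\beta-t\gamma_i),\qquad\theta_S=\theta_S^*+\Gamma_S^{-1/2}\Delta'-a_j\theta_j .
\]
The residual is $\tilde\eps-x'\tilde w-t\tilde z_i$, which is orthogonal to $W_\perp$ and to $u$. So the KKT equalities hold on $S\cup\{j\}$ for a nearby penalty, and the other conditions hold by continuity. The risk is $\norm{\Delta'}^2+t^2$. Local minimality now gives $-(l/k)D(x)-\gamma_i^\top(\alpha-x\beta)\ge0$.

The two inequalities imply $l\,|D(x)|\le|k|\,|\gamma_i^\top(\alpha-x\beta)|$. In the variables of Lemma~\ref{lem:laws}, this is \eqref{eq:L}.

It remains to integrate over the knot. Condition on $(\tilde w,\tilde\eps)$, and use polar coordinates centered at $\omega_i\tilde w$ in the plane they span. As $x$ runs over $\R$, the vector $\hat r(x)$ traverses a half circle with speed $w_1/\norm r$. Constraint $i$ is tight at $x$ exactly when the planar part of $u$ is perpendicular to $\hat r(x)$, and its signed length is then $g_0-\omega_iw_1$. So the planar part of $\tilde z_i$ is parametrized by $(x,g_0)$, with density
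\[
\phi(\omega_i\xi)\,\phi(g_0)\,|g_0-\omega_iw_1|\,\frac{w_1}{\norm r}.
\]
Given $\tilde z_i$, the other constraints hold with probability $\sigma_i(\xi)/\phi(\omega_i\xi)$.

Sum over $i$, use Fubini's theorem, and apply Lemma~\ref{lem:laws} at each fixed $x$. We have $w_1/\norm r=(B/A)\cos^2\varphi$. The weight $B/A$ changes the joint law of $(A,B)$ from $\chi_N\otimes\chi_{N-1}$ to exactly $\chi_{N-1}\otimes\chi_N$. Finally, $\rho$ and the event $\{\Delta(x)\in\cC_q\}$ are functions of $\alpha'$, which is independent of the other variables. Conditioning on $\alpha'$ bounds the integrand by $\pi_q(x)f_q(x)$. \qed

\subsection{Proof of Lemma~\ref{lem:surface}}

Split $S^c$ into two parts, each of size at least $m'$. Define $\sigma_i'$ like $\sigma_i$, but keep only the constraints in the part containing $i$. Applying \eqref{eq:slab} to the other part gives $\sigma_i(t)\le H(t/\sqrt\mu)^{m'}\sigma_i'(t)$. We claim that
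\begin{equation}\label{eq:sigma}
\sum_i\sigma_i'(t)\le C\sqrt{\log m},\qquad\int_0^\infty\sum_i|\omega_i|\sigma_i'(t)\,dt\le4 .
\end{equation}
For each part, the first sum is the Gaussian surface area of a polyhedron with at most $2m$ facets, so (F2) applies. For each part, the integral is the expected number of positive endpoints of the interval $\{t:U_i\le\omega_it\text{ for all $i$ in the part}\}$, which is at most two.

Under $\E'$, the density $p_\xi$ of $\xi$ satisfies
\[
p_\xi(t)\cos\varphi=\E'\phi\Big(\frac{t+A\sin\varphi}{\cos\varphi}\Big).
\]

Let $x\le0$. Gaussian concentration gives $\E'\ind{\xi\in T}\le2e^{-\mathrm{dist}(\bar y,T)^2/2}$ and $\E'e^{b(A-\E'A)}\le e^{b^2/2}$ for all $b$. Using $\phi(a)\le e^{b^2/2-ab}$ with $b=(t-\bar y)\cos\varphi$, we obtain $p_\xi(t)\cos\varphi\le e^{-(t-\bar y)^2/2}$.

Let $x>0$, so that $\bar y=0$. For $t\ge0$, both $\E'\ind{\xi\ge t}$ and $p_\xi(t)\cos\varphi$ are at most
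\[
\E'e^{-(t+Ax)^2/2}\le e^{-t^2/2}(1+x^2)^{-(N-1)/2}.
\]

Use the first bound in \eqref{eq:sigma} for the terms without $\omega_i$, and the second for the terms with $\omega_i$. The expectation in the lemma is then at most
\[
C\big(\sqrt{\log m}+\sqrt N\big)\,\Theta(T)\,\big(1+\max\{x,0\}^2\big)^{-(N-1)/2}.
\]
The factor $\cos^2\varphi/\psi(x)$ is at most $(1+y^2)/\sqrt N$ for $x\le0$, and equals $(1+x^2)^{(N-1)/2}/\sqrt N$ for $x>0$. Multiplying the two bounds proves the lemma. \qed

\end{document}
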